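\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Kleitman's Diameter Theorem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An anticode is a set of permutations of bounded diameter in the Kendall $\tau$ metric. Buzaglo--Etzion found the largest anticodes of diameters $2$, $3$ and $\binom n2-1$, and asked whether balls and double balls are largest for the remaining diameters. We prove that they are, for every $n$ and every diameter less than $\binom n2$. We also prove an Erd\H{o}s--Ko--Rado theorem for inversion sets. In all Lie types we use Peterson Schubert classes to determine the largest size of an anticode up to a factor of two.
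\end{abstract}

\section{Introduction}
Kleitman's diameter theorem finds the largest subsets of the cube $\{0,1\}^n$ with a given diameter less than $n$ \cite{Kleitman}. A ball is optimal for even diameter. A {\bf double ball}, the union of two balls with adjacent centers, is optimal for odd diameter. The cube is the Cayley graph of the Weyl group of type $A_1\times\cdots\times A_1$. This paper proves the corresponding theorem for the symmetric group.

The inversion set of $w\in S_n$ is $\Inv(w)=\{(i,j): i<j,\ w(i)>w(j)\}$. The {\bf Kendall $\tau$ distance} between two permutations is
$$d(v,w)=|\Inv(v)\,\triangle\,\Inv(w)|,$$
the number of pairs that they rank differently. A set of diameter at most $D$ is called an {\bf anticode} of diameter $D$.

This metric governs error correction in rank modulation \cite{BM}. An anticode $X$ of diameter $D$ bounds every code of minimum distance $D+1$ by $n!/|X|$, so one wants the largest anticodes. Buzaglo--Etzion found them for $D=2$, $3$ and $\binom n2-1$. They left as open problems whether the ball is always optimal for even $D$ and whether the double ball is always optimal for odd $D$ \cite{BE}. We know of no other cases settled since. In a related direction, Fishel--Hurlbert--Kamat--Meagher proved an Erd\H{o}s--Ko--Rado theorem for permutations with $r$ inversions when $n$ is large relative to $r$ \cite{FHKM}.

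Our model is the extremal theory of finite sets. Each classical result below has a counterpart for inversion sets.
\begin{center}
\begin{tabular}{p{5.3cm}|p{5.9cm}}
Subsets of a finite set & Inversion sets\\ \hline\hline
A down-set can be permuted so that each set is disjoint from its image \cite{EHS} & The same holds for Bruhat lower sets in all Lie types (Theorem \ref{thm:pairing})\\ \hline
Katona's inequality between two levels \cite{Katona} & The same inequality with Mahonian numbers (Theorem \ref{thm:katona})\\ \hline
Stars are largest intersecting families \cite{EKR} & Stars are largest up to the middle level (Theorem \ref{thm:ekr})\\ \hline
Balls and double balls are largest anticodes \cite{Kleitman} & The same holds for the Kendall $\tau$ metric (Theorem \ref{thm:kleitman})
\end{tabular}
\end{center}

\subsection{Main results}
Let $N=\binom n2$ and let $m_k$ be the number of permutations in $S_n$ with $k$ inversions. We set $m_k=0$ for $k<0$.

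\medskip\noindent
{\bf Theorem} {\it Let $0\le D<N$. The largest size of an anticode of diameter $D$ in $S_n$ is
$$\begin{array}{ll}
m_R+m_{R-1}+\cdots+m_0 & \text{if } D=2R,\\[2pt]
2(m_R+m_{R-2}+m_{R-4}+\cdots) & \text{if } D=2R+1.
\end{array}$$
These are the sizes of a ball and of a double ball of radius $R$.}

\medskip\noindent
This answers both questions of Buzaglo--Etzion. The odd case needs a second theorem.

\medskip\noindent
{\bf Theorem} {\it Let $1\le r\le N/2$. If every two members of a family of permutations with $r$ inversions have a common inversion, then the family is no larger than the star $\{w: |\Inv(w)|=r,\ w(1)>w(2)\}$.}

\medskip\noindent
The families in \cite{FHKM} have nontrivial pairwise meets in the weak order, which is a stronger hypothesis. Our theorem therefore extends their bound to every $r\le N/2$.

For an arbitrary Weyl group we prove less. Theorem \ref{thm:alltypes} shows that an anticode of diameter $D$ is at most twice as large as a ball of radius $\lfloor D/2\rfloor$. We do not determine the exact maximum in the other Lie types, and we do not classify the optimal anticodes.

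\subsection{Proof techniques}
We adapt the method that Drellich used for Peterson varieties \cite{Drellich}, following Harada--Tymoczko. Billey's formula writes a localized Schubert class as a sum over subwords. After every simple root is sent to one variable, these sums still form a triangular matrix with nonzero diagonal. Drellich combines this independence with a count of Betti numbers to obtain a basis. We combine it with the same kind of count to bound the size of a set. In all Lie types the numbers $p_v(w_0)$, values of Peterson Schubert classes, fill a nonsingular matrix that records which inversion sets are disjoint.

The exact result in type $A$ needs a graded version of this argument. We take the subword sums over the staircase word with one variable for each row, which gives the Schubert polynomials. We then prove that they are triangular against their complements. Two operators take the places of Monk's rule and Giambelli's formula. They come from the $\mathfrak{sl}_2$ action on the weak order found by Gaetz--Gao \cite{GG1,GG2} after a conjecture of Stanley \cite{Stanley}, in the polynomial form of Hamaker--Pechenik--Speyer--Weigandt \cite{HPSW}. The term orders that we use are due to Watanabe \cite{Watanabe}.

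The outline of the proof, compression followed by Katona's inequality, is the classical one for the cube. Linear algebra proofs for the cube were given by Frankl--F\"uredi \cite{FF} and Huang--Klurman--Pohoata \cite{HKP}. We bound intersecting families by the inertia of a quadratic form, as one can for sets \cite{GM}. To compute the inertia we identify the nil-Coxeter algebra with the cohomology of one of Zelevinsky's small resolutions \cite{Zelevinsky}.

\subsection{Structure of the paper}
Section 2 reduces the problem to Bruhat lower sets and recalls Billey's formula. Section 3 treats all Lie types. From Section 4 on we work in type $A$. Section 4 proves the triangularity of complementary Schubert polynomials, Section 5 deduces Katona's inequality, and Section 6 proves the Erd\H{o}s--Ko--Rado theorem. Section 7 proves the diameter theorem for each parity of $D$.

\section{Anticodes and Billey's Formula}
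Fix a finite Weyl group $W$ with simple roots $\alpha_i$, simple reflections $s_i$, length function $\ell$ and longest element $w_0$. Put $N=\ell(w_0)$. For $X\subseteq W$ let $X_k$ be the set of elements of $X$ of length $k$, and let $m_k=|W_k|$.

The distance $d(v,w)=\ell(vw^{-1})$ is the path metric of the graph with edges $\{w,s_iw\}$. In $S_n$ it is the Kendall $\tau$ distance. Right multiplication is an isometry, and
\begin{equation}\label{eq:antipode}
d(w_0v,w)=N-d(v,w).
\end{equation}

\subsection{Compression}
\begin{Definition}
A set $X\subseteq W$ is a {\bf lower set} if $w\in X$ and $v\le w$ in the Bruhat order imply $v\in X$.
\end{Definition}

\noindent The next lemma is the usual two-point symmetrization.

\begin{Lemma}\label{lem:compress}
For every anticode of diameter $D$ there is a lower set of the same size that is also an anticode of diameter $D$.
\end{Lemma}
\begin{proof}
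Fix a reflection $r$ with positive root $\beta$. Call $w$ \emph{low} if $\ell(w)<\ell(wr)$, that is, if $w(\beta)$ is positive. Otherwise call it \emph{high}. If $y$ is low and $s_iy$ is high, then $y(\beta)=\alpha_i$ and hence $s_iy=yr$.

Suppose that $v$ and $w$ are low. A shortest path from $v$ to $wr$ contains a step from some $y$ to $yr$. Omit this step and multiply the rest of the path on the right by $r$. This gives a path from $v$ to $w$, so
\begin{equation}\label{eq:wall}
d(v,w)\le d(v,wr).
\end{equation}

Given an anticode $X$, form $X'$ by replacing each high $w\in X$ with $wr$, unless $wr$ is already in $X$. Then $|X'|=|X|$. Let $v,w\in X'$ with $v\notin X$, so that $v$ is low and $vr\in X$. If $wr\in X$ then $d(v,w)=d(vr,wr)\le D$. Otherwise $w$ is a low element of $X$, and \eqref{eq:wall} gives $d(v,w)\le d(vr,w)\le D$. Thus $X'$ is an anticode of diameter $D$.

Every such step that changes the set decreases the sum of the lengths. We therefore reach a set that no reflection changes, and this is a lower set.
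\end{proof}

\subsection{Billey's formula and Peterson Schubert classes}
The {\bf nil-Coxeter algebra} of $W$ has an $\mathbb R$-basis $\{u_w\}_{w\in W}$. The product $u_vu_w$ is $u_{vw}$ if $\ell(vw)=\ell(v)+\ell(w)$ and is zero otherwise. Write $u_i=u_{s_i}$.

Let $\lambda$ be a linear function on the span of the roots. For a reduced word $w=s_{b_1}\cdots s_{b_l}$ put $\beta_j=s_{b_1}\cdots s_{b_{j-1}}(\alpha_{b_j})$ and
$$\mathbf R_w(\lambda)=\bigl(1+\lambda(\beta_1)u_{b_1}\bigr)\cdots\bigl(1+\lambda(\beta_l)u_{b_l}\bigr).$$

\begin{Proposition}[Billey \cite{Billey}]\label{prop:billey}
The element $\mathbf R_w(\lambda)$ does not depend on the reduced word. Its coefficient of $u_v$ is the localization $\sigma_v(w)$ of the equivariant Schubert class, evaluated at $\lambda$. This coefficient is zero unless $v\le w$, and it is $\prod_j\lambda(\beta_j)$ when $v=w$.
\end{Proposition}

\noindent
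Let $\hgt$ be the height function, which sends every simple root to $1$. We write $p_v(w)$ for the coefficient of $u_v$ in $\mathbf R_w(\hgt)$. At the fixed points of the Peterson variety, and in particular at $w_0$, these are the values of the Peterson Schubert classes of \cite{Drellich} at $t=1$.

\begin{Lemma}\label{lem:cocycle}
For all $v,w\in W$ we have $\mathbf R_{vw}(\lambda)=\mathbf R_v(\lambda)\,\mathbf R_w(\lambda\circ v)$.
\end{Lemma}
\begin{proof}
By induction on $\ell(w)$ it is enough to treat $w=s_i$. If $vs_i>v$ the identity is the definition. If $vs_i<v$ then $\mathbf R_v(\lambda)=\mathbf R_{vs_i}(\lambda)(1-\lambda(v\alpha_i)u_i)$, and we use $(1-cu_i)(1+cu_i)=1$.
\end{proof}

\section{Anticodes in All Lie Types}
Every pair of elements satisfies $d(v,w)\le\ell(v)+\ell(w)$, with equality exactly when their inversion sets are disjoint. We first show that a lower set has many pairs with equality.

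\begin{Theorem}\label{thm:pairing}
Every lower set $X\subseteq W$ has a bijection $\pi:X\to X$ such that $d(v,\pi(v))=\ell(v)+\ell(\pi(v))$ for all $v\in X$.
\end{Theorem}
\begin{proof}
For $v,w\in X$ let $M_{v,w}$ be the coefficient of $u_{w_0v}$ in $\mathbf R_{w_0}(\hgt)\,u_w$. By \eqref{eq:antipode},
$$M_{v,w}=\begin{cases}p_{w_0vw^{-1}}(w_0)&\text{if } d(v,w)=\ell(v)+\ell(w),\\ 0&\text{otherwise.}\end{cases}$$
It suffices to show that $M$ is nonsingular, since a nonzero term of its determinant then supplies $\pi$.

No root has height zero and $X$ is a lower set. By Proposition \ref{prop:billey} the elements $\mathbf R_w(-\hgt)$ with $w\in X$ are therefore a basis of the span of $\{u_w:w\in X\}$. Since $\hgt\circ\, w_0=-\hgt$, Lemma \ref{lem:cocycle} gives
$$\mathbf R_{w_0}(\hgt)\,\mathbf R_w(-\hgt)=\mathbf R_{w_0w}(\hgt).$$
So invertible column operations turn $M$ into the matrix $\bigl(p_{w_0v}(w_0w)\bigr)_{v,w\in X}$. By Proposition \ref{prop:billey} this matrix is triangular in any linear extension of the Bruhat order, with nonzero diagonal.
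\end{proof}

\begin{Example}
In type $A_2$ we have $\mathbf R_{w_0}(\hgt)=(1+u_1)(1+2u_2)(1+u_1)$, so $p_v(w_0)=2$ for every $v\ne e$. For $X=\{e,s_1,s_2\}$,
$$M=\begin{pmatrix}2&2&2\\2&0&2\\2&2&0\end{pmatrix}\qquad\text{and}\qquad\det M=8.$$
\end{Example}

\begin{Theorem}\label{thm:alltypes}
In any Weyl group, an anticode $X$ of diameter $D$ satisfies
$$|X|\le\sum_{k\le D/2}m_k+\sum_{k<D/2}m_k.$$
\end{Theorem}
\begin{proof}
By Lemma \ref{lem:compress} we may take $X$ to be a lower set. The bijection of Theorem \ref{thm:pairing} sends every element of length greater than $D/2$ to an element of length less than $D/2$.
\end{proof}

\noindent
The first sum is the size of the ball of radius $\lfloor D/2\rfloor$, which is itself an anticode of diameter $D$. To remove the factor of two we must match the long elements of $X$ with short elements \emph{outside} $X$. The next two sections do this in type $A$.

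\section{Complementary Schubert Polynomials}
From now on $W=S_n$. For $1\le i\le n$ define the $i$th {\bf row}
$$A_i(z)=(1+zu_{n-1})(1+zu_{n-2})\cdots(1+zu_i),$$
so that $A_n(z)=1$. Fomin--Stanley \cite{FS} showed that
\begin{equation}\label{eq:commute}
A_i(z)A_i(z')=A_i(z')A_i(z)
\end{equation}
and that the Schubert polynomials are given by
\begin{equation}\label{eq:FS}
A_1(x_1)A_2(x_2)\cdots A_{n-1}(x_{n-1})=\sum_{w\in S_n}\Sch_w\,u_w.
\end{equation}
This is the product $\mathbf R_{w_0}$ for a staircase word, with every label in row $i$ replaced by $x_i$.

Let $\delta=(n-1,\ldots,1,0)$ and let $\mathcal P$ be the real span of the monomials dividing $x^\delta$. The Schubert polynomials lie in $\mathcal P$. The {\bf code} of $w$ has entries $\code_i(w)=|\{j>i:w(j)<w(i)\}|$. The monomials $x^{\code(w)}$ are a basis of $\mathcal P$, and $\code(w_0w)=\delta-\code(w)$.

\begin{Definition}
The {\bf complement} is the linear map $\kappa:\mathcal P\to\mathcal P$ with $\kappa(x^a)=x^{\delta-a}$. For $v\neq w$ in $S_n$ we write $v\succ w$ if $v^{-1}(a)>w^{-1}(a)$ for the smallest $a$ at which $v^{-1}$ and $w^{-1}$ differ. This is a total order.
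\end{Definition}

\begin{Theorem}\label{thm:triangular}
For every $w\in S_n$ the polynomial $\kappa(\Sch_{w_0w})-\Sch_w$ is a linear combination of the $\Sch_v$ with $v\succ w$.
\end{Theorem}

\noindent
We derive this from a lemma on monomials. The two orders in the lemma are those of Watanabe's work on Kra\'skiewicz--Pragacz modules \cite{Watanabe}. We give a proof by subwords.

\begin{Lemma}\label{lem:orders}
The coefficient of $x^{\code(w)}$ in $\Sch_w$ is $1$. If $v\ne w$ and $x^{\code(v)}$ occurs in $\Sch_w$, then $v^{-1}(a)>w^{-1}(a)$ for both the smallest and the largest $a$ at which $v^{-1}$ and $w^{-1}$ differ.
\end{Lemma}
\begin{proof}
We use induction on $n$. A term of $\Sch_w$ in \eqref{eq:FS} chooses a decreasing word from each row, and together these form a reduced word for $w$. Read this word from left to right, starting from the identity and letting $s_j$ exchange the entries in positions $j$ and $j+1$. Each letter creates an inversion. So the entry $1$ moves only to the right and the entry $n$ moves only to the left. Row $i$ affects only positions $i,\ldots,n$.

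\emph{The smallest $a$.} Let $k=w^{-1}(1)$. A decreasing word moves the entry $1$ by at most one position, and once this entry fails to move in some row it never moves again. Hence row $i$ uses $s_i$ for every $i<k$, and $x_1\cdots x_{k-1}$ divides $\Sch_w$. The position $v^{-1}(1)$ is the first $i$ with $\code_i(v)=0$. So if $x^{\code(v)}$ occurs in $\Sch_w$ then $v^{-1}(1)\ge k$.

Suppose that $v^{-1}(1)=k$, so that row $k$ is empty. Take the terms of \eqref{eq:FS} in which row $k$ is empty and row $i$ uses $s_i$ for all $i<k$. After commuting $u_1,\ldots,u_{k-1}$ to the right, their sum is
$$x_1\cdots x_{k-1}\cdot A_2(x_1)\cdots A_k(x_{k-1})\,A_{k+1}(x_{k+1})\cdots A_{n-1}(x_{n-1})\cdot u_1\cdots u_{k-1}.$$
The middle factor is \eqref{eq:FS} for $S_{n-1}$, with the generators shifted by one and the variable $x_k$ skipped. Let $v',w'\in S_{n-1}$ be obtained from $v,w$ by deleting the entry $1$ and lowering the other entries. The code of $v'$ arises from that of $v$ by deleting entry $k$ and subtracting one from each earlier entry. Thus the coefficient of $x^{\code(v)}$ in $\Sch_w$ equals that of $x^{\code(v')}$ in $\Sch_{w'}$. Induction proves the first assertion and the claim for the smallest $a$.

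\emph{The largest $a$.} Now let $k=w^{-1}(n)$. Call row $i$ \emph{full} if it uses all of $s_{n-1}\cdots s_i$. A full row carries the entry in position $n$ to position $i$ and moves the entries in positions $i,\ldots,n-1$ to the right. Just before such a row, the entry $n$ must therefore be in position $n$ or in a position less than $i$. It follows that $k\le i$, with equality only if no earlier row uses $s_{n-1}$. The position $v^{-1}(n)$ is the first $i$ with $\code_i(v)=n-i$. So if $x^{\code(v)}$ occurs in $\Sch_w$ then $v^{-1}(n)\ge k$.

Suppose that $v^{-1}(n)=k$. Then row $k$ is full and the earlier rows avoid $s_{n-1}$. Let $A'_i$ denote the rows for $S_{n-1}$. We have $(u_{n-1}\cdots u_k)u_{j+1}=u_j(u_{n-1}\cdots u_k)$ for $k\le j\le n-2$, so the terms of this kind sum to
$$x_k^{n-k}\cdot A'_1(x_1)\cdots A'_{k-1}(x_{k-1})\,A'_k(x_{k+1})\cdots A'_{n-2}(x_{n-1})\cdot u_{n-1}\cdots u_k.$$
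Let $v'',w''$ be obtained from $v,w$ by deleting the entry $n$. This deletes entry $k$ of the code. Thus the coefficient of $x^{\code(v)}$ in $\Sch_w$ equals that of $x^{\code(v'')}$ in $\Sch_{w''}$, and induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triangular}]
By Lemma \ref{lem:orders}, $\Sch_w$ is $x^{\code(w)}$ plus monomials $x^{\code(v)}$ with $v\succ w$. In particular the Schubert polynomials are a basis of $\mathcal P$.

Next apply the claim for the largest $a$ to $w_0w$. Since $(w_0v)^{-1}(a)=v^{-1}(n+1-a)$, the polynomial $\Sch_{w_0w}$ is $x^{\code(w_0w)}$ plus monomials $x^{\code(w_0v)}$ with $v\succ w$. So $\kappa(\Sch_{w_0w})$ is also $x^{\code(w)}$ plus monomials $x^{\code(v)}$ with $v\succ w$. The two bases are unitriangular against the monomials in the same order, and hence against each other.
\end{proof}

\begin{Example}
Let $w=3412$, so that $w_0w=2143$ and $\Sch_{2143}=x_1^2+x_1x_2+x_1x_3$. Then
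$$\kappa(\Sch_{2143})=x_1^2x_2^2+\bigl(x_1x_2^2x_3+x_1^2x_2x_3\bigr)=\Sch_{3412}+\Sch_{2431},$$
and $2431\succ3412$.
\end{Example}

\section{Katona's Inequality}
\begin{Theorem}\label{thm:katona}
Let $X\subseteq S_n$ be a lower set that is an anticode of diameter $D<N$. For $0\le k\le D/2$,
$$|X_k|+|X_{D+1-k}|\le m_k.$$
\end{Theorem}

\noindent
The proof uses two operators on $\mathcal P$:
$$\nabla=\sum_i\frac{\partial}{\partial x_i}\qquad\text{and}\qquad\Delta=\sum_i\Bigl((n-i)x_i-x_i^2\frac{\partial}{\partial x_i}\Bigr).$$

\begin{Proposition}\label{prop:operators}
Let $w\in S_n$.
\begin{enumerate}
\item\label{op1} {\rm(Hamaker--Pechenik--Speyer--Weigandt \cite{HPSW})} We have $\nabla\Sch_w=\sum i\,\Sch_{s_iw}$, summed over all $i$ with $s_iw<w$.
\item\label{op2} {\rm(Gaetz--Gao \cite{GG2})} The polynomial $\Delta\Sch_w$ is a linear combination of the $\Sch_v$ for which $v$ covers $w$ in the Bruhat order.
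\end{enumerate}
\end{Proposition}

\noindent
Part \eqref{op2} has the form of Monk's rule. Iterating part \eqref{op1} expresses $\ell(w)!\,\Sch_w(1,\ldots,1)$ as a sum over reduced words. For a Coxeter element of a connected set of simple roots this is the Giambelli formula of \cite{Drellich}, with each $p_{s_i}$ replaced by $i$.

Identify $\mathcal P$ with $\bigotimes_i\operatorname{Sym}^{n-i}(\mathbb R^2)$ by sending $x_i^a$ to $e_1^ae_2^{n-i-a}$ in the $i$th factor. Then $\nabla$ and $\Delta$ are the lowering and raising operators of $\mathfrak{sl}_2$, and $\kappa$ is the element of $GL_2$ that exchanges $e_1$ and $e_2$. Decompose $\mathcal P$ into isotypic components for $GL_2$:
$$\mathcal P=\bigoplus_{0\le j\le N/2}M_j\otimes L_j.$$
Here $M_j$ is a multiplicity space. The irreducible module $L_j$ has one line in each of the polynomial degrees $j,j+1,\ldots,N-j$. The operators $\nabla$ and $\Delta$ map consecutive lines of $L_j$ onto each other, and $\kappa$ maps the top line onto the bottom line.

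For a lower set $X$ let $\mathcal I$ be the span of $\{\Sch_{w_0v}:v\in X\}$. The set $w_0X$ is closed upward in the Bruhat order, so $\Delta\mathcal I\subseteq\mathcal I$ by Proposition \ref{prop:operators}\eqref{op2}. We say that a polynomial {\bf meets} $X$ if its Schubert expansion has a nonzero coefficient at some element of $X$. Two lemmas say when $\nabla^pf$ can meet $X$.

\begin{Lemma}\label{lem:far}
Let $X$ be an anticode of diameter $D$. If $f\in\mathcal I$ and $0\le p<N-D$, then $\nabla^pf$ does not meet $X$.
\end{Lemma}
\begin{proof}
By Proposition \ref{prop:operators}\eqref{op1}, every $w$ in the Schubert expansion of $\nabla^pf$ lies within distance $p$ of $w_0v$ for some $v\in X$. By \eqref{eq:antipode} we get $d(v,w)\ge N-p>D$, so $w\notin X$.
\end{proof}

\begin{Lemma}\label{lem:meets}
Let $X$ be a lower set. If $f\in\mathcal I$ is nonzero and homogeneous, then $\nabla^pf$ meets $X$ for some $p\ge0$.
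\end{Lemma}
\begin{proof}
Let $f$ have degree $h$, and let $j$ be the smallest index for which $f$ has a nonzero component in $M_j\otimes L_j$. Then $j\le h\le N-j$. This component has the form $\mu\otimes e$, where $e$ spans the degree $h$ line of $L_j$.

The components with larger index vanish in degrees $j$ and $N-j$. Therefore $g=\Delta^{N-j-h}f$ is $\mu$ tensored with a nonzero top vector of $L_j$, and $\nabla^{h-j}f$ is $\mu$ tensored with a nonzero bottom vector. Hence $\nabla^{h-j}f$ is a nonzero multiple of $\kappa(g)$.

Since $\Delta$ preserves $\mathcal I$ we can write $g=\sum_{v\in X}g_v\Sch_{w_0v}$. Let $w$ be the smallest element in the order $\succ$ with $g_w\neq0$. By Theorem \ref{thm:triangular} the coefficient of $\Sch_w$ in $\kappa(g)$ is $g_w$. Thus $\nabla^{h-j}f$ meets $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:katona}]
Put $k'=D+1-k$ and $q=N-D-1\ge0$. The part of $\mathcal I$ of degree $N-k'$ has dimension $|X_{k'}|$, and $\nabla^q$ maps it to degree $k$. By Lemma \ref{lem:far} the image lies in the span of $\{\Sch_w:w\in W_k\setminus X\}$, which has dimension $m_k-|X_k|$.

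This map is injective. If $f\ne0$ then $\nabla^pf$ meets $X$ for some $p$ by Lemma \ref{lem:meets}, and $p>q$ by Lemma \ref{lem:far}. In particular $\nabla^qf\ne0$. Hence $|X_{k'}|\le m_k-|X_k|$.
\end{proof}

\section{The Erd\H{o}s--Ko--Rado Theorem}
When $D$ is odd, Theorem \ref{thm:katona} says nothing about the level $(D+1)/2$. Two permutations on that level must share an inversion, so we now bound such families.

\begin{Theorem}\label{thm:ekr}
Let $1\le r\le N/2$ and let $F\subseteq W_r$. If $\Inv(v)\cap\Inv(w)\neq\emptyset$ for all $v,w\in F$, then
$$|F|\le m_{r-1}-m_{r-2}+m_{r-3}-\cdots.$$
The star $\{w\in W_r:w(1)>w(2)\}$ attains this bound.
\end{Theorem}

\noindent
The range of $r$ cannot be enlarged to include any level above the middle, since there any two inversion sets meet. The proof needs the signs of a quadratic form, which we obtain from geometry.

\subsection{A tower of projective bundles}
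Fix a chain $\mathbb C^2\subset\mathbb C^4\subset\cdots\subset\mathbb C^{2n-2}$. For $1\le i\le n$ let
$$Y_i=\{0=E_n\subset E_{n-1}\subset\cdots\subset E_i\ :\ \dim E_j=n-j,\ E_j\subseteq\mathbb C^{2(n-j)}\}.$$
The space $Y_n$ is a point. The map $Y_i\to Y_{i+1}$ is a $\mathbb P^{n-i}$-bundle, since it chooses the line $E_i/E_{i+1}$ in $\mathbb C^{2(n-i)}/E_{i+1}$. So $Y=Y_1$ is smooth and projective of dimension $N$. We use real cohomology and omit pullbacks from the notation.

Let $Q_i=\mathbb C^{2(n-i)}/E_i$, a bundle of rank $n-i$, and put $C_i(z)=\sum_kc_k(Q_i)z^k$. If $\zeta$ is the first Chern class of the dual of $E_i/E_{i+1}$, then
\begin{equation}\label{eq:whitney}
C_{i+1}(z)=C_i(z)(1-z\zeta).
\end{equation}
Thus $c_k(Q_i)$ is monic of degree $k$ in $\zeta$. The coefficients of $C_i(z)$ are therefore a basis of $H^*(Y_i)$ over $H^*(Y_{i+1})$, and the pushforward of $C_i(z)$ to $Y_{i+1}$ is $z^{n-i}$.

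Let $\mathcal N_i$ be the subalgebra of the nil-Coxeter algebra generated by $u_i,\ldots,u_{n-1}$, with $\mathcal N_n=\mathbb R$. As a right $\mathcal N_{i+1}$-module it has the basis $u_{i+k-1}\cdots u_i$ for $0\le k\le n-i$. The coefficient of $z^k$ in $A_i(z)$ is $u_{i+k-1}\cdots u_i$ plus a combination of shorter basis elements. So the coefficients of $A_i(z)$ are another basis. We may therefore define linear isomorphisms $\Phi_i:\mathcal N_i\to H^*(Y_i)$, doubling degrees, by $\Phi_n(1)=1$ and
$$\Phi_i\bigl(A_i(z)\,a\bigr)=C_i(z)\,\Phi_{i+1}(a)\qquad\text{for } a\in\mathcal N_{i+1}.$$

Let $a\mapsto a^\dagger$ be the anti-automorphism with $u_w^\dagger=u_{w^{-1}}$. Let $\tau_i(a)$ be the coefficient of the longest basis element of $\mathcal N_i$ in $a$.

\begin{Lemma}\label{lem:model}
For all $a,b\in\mathcal N_i$,
\begin{enumerate}
\item\label{mod1} $\Phi_i(A_i(z)\,a)=C_i(z)\,\Phi_i(a)$, and
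\item\label{mod2} $\tau_i(ab^\dagger)=\int_{Y_i}\Phi_i(a)\Phi_i(b)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Both parts are trivial for $i=n$, and we use descending induction on $i$. From $A_{i+1}(z)=A_i(z)(1-zu_i)$ and \eqref{eq:commute} we get
\begin{equation}\label{eq:relA}
(z-z')A_i(z)A_i(z')=zA_i(z)A_{i+1}(z')-z'A_i(z')A_{i+1}(z).
\end{equation}
In the same way \eqref{eq:whitney} gives
\begin{equation}\label{eq:relC}
(z-z')C_i(z)C_i(z')=zC_i(z)C_{i+1}(z')-z'C_i(z')C_{i+1}(z).
\end{equation}

For part \eqref{mod1} it suffices to take $a=A_i(z')a'$ with $a'\in\mathcal N_{i+1}$. Multiply \eqref{eq:relA} on the right by $a'$ and apply $\Phi_i$. By induction the right side becomes the right side of \eqref{eq:relC} times $\Phi_{i+1}(a')$. Cancelling $z-z'$ gives the claim.

For part \eqref{mod2} note first that $\tau_i(a)=\int_{Y_i}\Phi_i(a)$. Indeed, both sides vanish below the top degree. The longest basis element of $\mathcal N_i$ is the top coefficient of $A_i(z)$ times the longest basis element of $\mathcal N_{i+1}$, so both sides equal $1$ on it.

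Conjugation by the longest element of $\langle s_i,\ldots,s_{n-1}\rangle$ reverses these generators. Hence $\tau_i(cu_j)=\tau_i(u_{n-1+i-j}\,c)$ for $c\in\mathcal N_i$. Moving one factor at a time gives $\tau_i(c\,A_i(z')^\dagger)=\tau_i(A_i(z')\,c)$.

Now take $a=A_i(z)a'$ and $b=A_i(z')b'$ with $a',b'\in\mathcal N_{i+1}$. By part \eqref{mod1},
$$\tau_i(ab^\dagger)=\tau_i\bigl(A_i(z')A_i(z)\,a'b'^\dagger\bigr)=\int_{Y_i}C_i(z)C_i(z')\,\Phi_{i+1}(a'b'^\dagger).$$
We must show that $\Phi_{i+1}(a'b'^\dagger)$ can be replaced here by $\Phi_{i+1}(a')\Phi_{i+1}(b')$. By \eqref{eq:relC}, the pushforward of $C_i(z)C_i(z')$ to $Y_{i+1}$ is a combination of the classes $c_k(Q_{i+1})$ with coefficients in $\mathbb R[z,z']$. So it is enough to check the replacement against $C_{i+1}(z)$. Induction gives
$$\int_{Y_{i+1}}C_{i+1}(z)\Phi_{i+1}(a'b'^\dagger)=\tau_{i+1}\bigl(A_{i+1}(z)a'b'^\dagger\bigr)=\int_{Y_{i+1}}C_{i+1}(z)\Phi_{i+1}(a')\Phi_{i+1}(b'),$$
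as required.
\end{proof}

\subsection{The signature}
Let $\varphi:Y\to Gr(n-1,2n-2)$ send a flag to $E_1$. The class $\eta=c_1(Q_1)$ is the pullback of the Pl\"ucker class. A map from $Y$ is {\bf semismall} if for every $k$ the points with a fiber of dimension $k$ form a set of dimension at most $\dim Y-2k$. The following is a case of Zelevinsky's theorem \cite{Zelevinsky}, and we include the dimension count.

\begin{Lemma}\label{lem:small}
The map $\varphi$ is semismall.
\end{Lemma}
\begin{proof}
For $E$ in the image of $\varphi$ write $\dim(E\cap\mathbb C^{2k})=k+\epsilon_k$. Then $\epsilon_k\ge0$ and $\epsilon_0=\epsilon_{n-1}=0$. All sums below run over $1\le k\le n-1$.

A point of the fiber over $E$ is built by choosing $E_{n-k}/E_{n-k+1}$ in $(E\cap\mathbb C^{2k})/E_{n-k+1}$ for $k=1,2,\ldots,n-1$. So the fiber has dimension $\sum \epsilon_k$.

Choosing the spaces $E\cap\mathbb C^{2k}$ one after another shows that the set of $E$ with a given sequence $(\epsilon_k)$ has dimension at most
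$$\sum(1+\epsilon_k-\epsilon_{k-1})(k-\epsilon_k)=N-2\sum \epsilon_k-\tfrac12\sum(\epsilon_k-\epsilon_{k-1})^2\le N-2\sum \epsilon_k.\qedhere$$
\end{proof}

\begin{Proposition}[de Cataldo--Migliorini \cite{dCM}]\label{prop:dcm}
Let $Y$ be a smooth complex projective variety of dimension $N$, and let $\eta$ be the pullback of an ample class under a semismall map to a projective variety. Then $\eta$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations on $H^*(Y)$.
\end{Proposition}

\noindent
For our $Y$ every class has type $(j,j)$, and the proposition says the following. For $j\le N/2$ let $P_j$ be the kernel of $\eta^{N-2j+1}$ on $H^{2j}(Y)$. Then $\dim P_j=m_j-m_{j-1}$. For $r\le N/2$ the decomposition
\begin{equation}\label{eq:lefschetz}
H^{2r}(Y)=\bigoplus_{j=0}^r\eta^{r-j}P_j
\end{equation}
is orthogonal for the form $B(\alpha,\beta)=\int_Y\eta^{N-2r}\alpha\beta$, and $(-1)^jB$ is positive definite on the $j$th summand.

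\begin{proof}[Proof of Theorem \ref{thm:ekr}]
Write $\Phi=\Phi_1$ and $U=u_1+\cdots+u_{n-1}$. The coefficient of $z$ in Lemma \ref{lem:model}\eqref{mod1} gives $\Phi(Ua)=\eta\,\Phi(a)$. By Lemma \ref{lem:model}\eqref{mod2}, for $v,w\in W_r$ we have
$$B\bigl(\Phi(u_v),\Phi(u_w)\bigr)=\tau_1\bigl(U^{N-2r}u_v\,u_{w^{-1}}\bigr).$$
This is the coefficient of $u_{w_0w}$ in $U^{N-2r}u_v$. If it is nonzero then $d(v,w_0w)\le N-2r$. By \eqref{eq:antipode} this means $d(v,w)\ge2r$, so $\Inv(v)$ and $\Inv(w)$ are disjoint.

Thus $B$ vanishes identically on the span of $\{\Phi(u_v):v\in F\}$, which has dimension $|F|$. The form $B$ is definite on the sum of the summands of \eqref{eq:lefschetz} with $j\equiv r\pmod 2$. The two subspaces meet only in $0$, so
$$|F|\le\dim P_{r-1}+\dim P_{r-3}+\cdots=m_{r-1}-m_{r-2}+m_{r-3}-\cdots.$$

Finally let $a_r$ be the size of the star in $W_r$. The map $w\mapsto ws_1$ is a bijection from this star to the complement of the star in $W_{r-1}$. So $a_r=m_{r-1}-a_{r-1}$ and $a_0=0$, and $a_r$ equals the bound.
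\end{proof}

\section{Proof of Kleitman's Diameter Theorem}
\begin{Theorem}\label{thm:kleitman}
Let $0\le D<N$. The largest size of an anticode of diameter $D$ in $S_n$ is $m_R+m_{R-1}+\cdots+m_0$ if $D=2R$, and $2(m_R+m_{R-2}+\cdots)$ if $D=2R+1$.
\end{Theorem}

\noindent
We treat the two parities separately. By Lemma \ref{lem:compress} it is enough to bound a nonempty anticode $X$ that is a lower set. Such a set contains the identity, so all of its elements have length at most $D$.

\subsection{Even diameter}
\begin{Proposition}
Theorem \ref{thm:kleitman} holds when $D=2R$.
\end{Proposition}
\begin{proof}
As $k$ runs from $0$ to $R$, the pairs $\{k,2R+1-k\}$ cover every level of $X$. Adding the inequalities of Theorem \ref{thm:katona} gives $|X|\le m_0+\cdots+m_R$. The ball $\{w:\ell(w)\le R\}$ has this size, and its diameter is at most $2R$.
\end{proof}

\subsection{Odd diameter}
\begin{Proposition}
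Theorem \ref{thm:kleitman} holds when $D=2R+1$.
\end{Proposition}
\begin{proof}
As $k$ runs from $0$ to $R$, the pairs $\{k,2R+2-k\}$ cover every level of $X$ except $R+1$. Two elements of $X_{R+1}$ with disjoint inversion sets would be at distance $2R+2$. Since $D<N$ we have $R+1\le N/2$, so Theorem \ref{thm:ekr} applies to $X_{R+1}$. Together with Theorem \ref{thm:katona} it gives
$$|X|\le(m_R+m_{R-1}+\cdots+m_0)+(m_R-m_{R-1}+m_{R-2}-\cdots)=2(m_R+m_{R-2}+\cdots).$$
The double ball of radius $R$ with centers $e$ and $s_1$ has diameter at most $2R+1$. It consists of the ball $\{w:\ell(w)\le R\}$ and the star in $W_{R+1}$, so it attains the bound.
\end{proof}

\begin{Example}
For $n=5$ the numbers $m_0,\ldots,m_4$ are $1,4,9,15,20$. The largest anticodes have the following sizes.
$$\begin{array}{c|cccccccccc}
D&0&1&2&3&4&5&6&7&8&9\\ \hline
|X|&1&2&5&8&14&20&29&38&49&60
\end{array}$$
The optimum need not be unique. In $S_4$ the set $\{e,s_1,s_3,s_1s_3\}$ has diameter $2$ and is as large as a ball of radius $1$.
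\end{Example}

\noindent
Katona's intersection theorem for inversion sets follows at once.

\begin{Corollary}
Let $1\le t\le N$. The largest size of a family in $S_n$ in which every two members have at least $t$ common inversions is given by Theorem \ref{thm:kleitman} with $D=N-t$.
\end{Corollary}
\begin{proof}
Such a family is an anticode of diameter $N-t$. Conversely, let $X$ be the ball or double ball used above. Any $v,w\in X$ satisfy $|\Inv(v)\cup\Inv(w)|\le D$. Since $\Inv(w_0v)$ is the complement of $\Inv(v)$, every two members of $w_0X$ have at least $N-D=t$ common inversions.
\end{proof}

\noindent
The formulas of Theorem \ref{thm:kleitman} make sense in any Weyl group. They hold for products of type $A_1$ by Kleitman's theorem, and in general they are correct up to a factor of two by Theorem \ref{thm:alltypes}.

\begin{Conjecture}
Theorem \ref{thm:kleitman} holds in all Lie types.
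\end{Conjecture}

\end{document}
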